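\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs,bm}

\def\GG{{\mathbb G}}
\def\RR{{\mathbb R}}
\def\TT{{\mathbb T}}
\def\bn{{\bm{n}}}
\def\sL{{\mathscr L}}
\def\sO{{\mathscr O}}
\def\sQ{{\mathscr Q}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cF{{\mathcal F}}
\def\cP{{\mathcal P}}
\def\cU{{\mathcal U}}
\def\cV{{\mathcal V}}
\def\cW{{\mathcal W}}
\def\cZ{{\mathcal Z}}
\def\fg{{\mathfrak g}}
\def\fn{{\mathfrak n}}
\def\sfH{{\mathsf H}}
\def\vp{\varphi}
\def\ch{\operatorname{char}}
\def\gr{\operatorname{gr}}
\def\Gr{\operatorname{Gr}}
\def\Fl{\operatorname{Fl}}
\def\Pic{\operatorname{Pic}}
\def\Hom{\operatorname{Hom}}
\def\diag{\operatorname{diag}}
\def\MV{\operatorname{MV}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{sit}[thm]{Situation}
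\theoremstyle{remark}
\newtheorem{notn}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Existence and enumeration of limit linear series]{Existence and
enumeration of limit linear series on curves of pseudocompact type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Osserman showed that spaces of limit linear series on curves of pseudocompact
type have the expected dimension if the components are suitably general and the
gluing conditions have maximal codimension. For a general such curve with a
general enriched structure in characteristic $0$, we decide exactly which chain
structures and multidegrees carry limit linear series. We prove that the
resulting spaces are reduced and Cohen-Macaulay of dimension $\rho$, and when
$\rho=0$ we count their points in terms of mixed volumes of hypersimplices. No
hypothesis is made on the gluing conditions or on the number of nodes. A more
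precise theorem, for fixed components in any characteristic, also determines the
singular locus whenever the components satisfy a pointed Gieseker-Petri theorem.
\end{abstract}
\maketitle

\section{Introduction}

A nodal curve $X$ with smooth components $Z_v$ is of pseudocompact type if its
dual graph $\Gamma$ becomes a tree $\bar\Gamma$ when parallel edges are
identified. Given a chain structure $\bn$, an enriched structure $(\sO_v)_v$ and
an admissible multidegree $w_0$ of total degree $d$, Osserman \cite{os-lls}
constructed a scheme
$$G=G^r_{\bar w_0}(X,\bn,(\sO_v)_v)$$
of limit linear series on $X$, and proved that its points can be smoothed if it
has dimension $\rho=g-(r+1)(g-d+r)$. The main result of \cite{os-dim}, Theorem
4.1, says that $G$ has this dimension, with the refined series dense, provided
that the components are strongly Brill-Noether general and that the gluing
conditions have maximal codimension.

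The hypothesis on gluing is checked in \cite{os-dim} in three settings: curves
with at most three nodes between two components and restricted chain structures,
certain curves with at most two such nodes, and (using Caporaso \cite{ca})
general binary curves with $r\le2$. He later treated general binary curves for
all $r$ \cite{he-bin}, and multidegrees for which the gluing conditions are
vacuous \cite{he-sm}.

A dimension count leaves open whether $G$ is nonempty. The inequality $\rho\ge0$
is not enough, because the linear series on a smoothing of $X$ specialize only to
certain multidegrees. For generic chains of loops these multidegrees are known by
work of Cools, Draisma, Payne and Robeva \cite{cdpr} and Cartwright, Jensen and
Payne \cite{cjp}. Our purpose is to determine them, with their multiplicities,
for every dual graph of pseudocompact type and every chain structure. The answer
uses the following definition, in which $d_v$ is the degree of the aspect on
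$Z_v$ and $g_v$ is the genus of $Z_v$.

\begin{defn}\label{def:main}
Let $e$ be an edge of $\bar\Gamma$ with ends $v,v'$, and let $E$ be the set of
the $m_e$ nodes over $e$. Let $0=D_0\le\dots\le D_{b+1}$ be the divisors on $Z_v$
along which multivanishing is measured at $e$ \cite[Notation 2.13]{os-dim}. Thus
$D_{j+1}-D_j$ is the sum of the nodes in a subset $F_j\subseteq E$, which depends
only on the discrete data. Put $c_e=\deg D_{b+1}$. For
$\deg D_j\le p<\deg D_{j+1}$, let $\sfH_p\subseteq\RR^E$ be the convex hull of
the indicator vectors of the $(p-\deg D_j)$-element subsets of $F_j$.

A \textbf{vanishing type} $a$ assigns integers
$0\le a^{(e,v)}_0<\dots<a^{(e,v)}_r<c_e$ to every adjacent pair $(e,v)$ in
$\bar\Gamma$. It determines skew Young diagrams
$$\theta_e(a)=\{(\ell,p):\ 0\le \ell\le r,\ \
a^{(e,v)}_\ell<p\le c_e-1-a^{(e,v')}_{r-\ell}\},$$
where $(\ell,p)$ is the box in row $r+1-\ell$ and column $p-\ell$. We say that
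$\theta=\theta_e(a)$ is \textbf{independent} if one can choose an edge of
$\sfH_p$ for each box $(\ell,p)\in\theta$ so that the chosen edges have linearly
independent directions. If $|\theta|=m_e-1$, we set
$$N_e(a)=\frac{f^{\theta}}{(m_e-1)!}\,\MV\big(\sfH_p:(\ell,p)\in\theta\big).$$
Here $f^\theta$ is the number of standard tableaux of shape $\theta$, and the
mixed volume is normalized to be $1$ on $m_e-1$ copies of the standard simplex.
\end{defn}

Concretely, independence means that no box has $p$ equal to some $\deg D_j$, and
that each box can be given a pair of nodes from the corresponding $F_j$ so that
these pairs are the distinct edges of a forest on $E$. If $m_e=1$, it is the
Eisenbud-Harris inequality.

In the Chow ring of the Grassmannian $G(r+1,d_v+1)$, index Schubert classes by
vanishing sequences (with $\sigma_a=0$ if $a_r>d_v$), and set
$$\sigma_v(a)=\sigma_{(0,2,3,\dots,r+1)}^{\,g_v}\prod_{e\ni v}\sigma_{a^{(e,v)}}.$$

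\begin{thm}\label{thm:main}
Assume $\ch k=0$. Fix $r>0$, a dual graph $\Gamma$ of pseudocompact type, genera
$g_v$, a chain structure and an admissible multidegree. Let $X$ be a general
curve with these data, with a general enriched structure. Then:
\begin{itemize}
\item[(I)] $G$ is nonempty if and only if there is a vanishing type $a$ with
every $\sigma_v(a)$ nonzero and every $\theta_e(a)$ independent;
\item[(II)] in this case $G$ is reduced and Cohen-Macaulay of pure dimension
$\rho$, and the refined limit linear series are dense;
\item[(III)] if $\rho=0$, then
$$\#G=\sum_a\ \prod_v\int\sigma_v(a)\ \prod_e N_e(a),$$
where $a$ runs over the vanishing types with $|\theta_e(a)|=m_e-1$ for all $e$;
\item[(IV)] if $\bar\Gamma$ is a chain, then the smooth points of $G$ are exactly
the refined limit linear series.
\end{itemize}
\end{thm}

We deduce this from Theorem \ref{thm:fixed}, which holds in any characteristic
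and keeps the components fixed, moving only the nodes and the enriched structure.
That theorem also gives (IV) for an arbitrary tree whenever the components
satisfy the Gieseker-Petri theorem with imposed ramification. We do not prove the
latter for three or more marked points, and this is the only reason for the
restriction in (IV); the same issue is present for curves of compact type.
Finally, Theorem \ref{thm:three} shows that the nodes need not be moved if all
$m_e\le3$. In that case the gluing hypothesis can be deleted from Osserman's
theorem for a general enriched structure. This is false when four nodes are
allowed.

For the proof, we let the nodes over each edge of $\bar\Gamma$ collide. This
separates the problem into classical ramification problems on the components and
a linear algebra problem for each edge. After setting up the gluing conditions in
\S\ref{sec:background}, we prove transversality for the edge problem in
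\S\ref{sec:transverse}, and solve it on a permutohedral variety in
\S\ref{sec:count}. The pieces are assembled in \S\ref{sec:main}.

Several ideas are borrowed. Lemma \ref{lem:one} specializes one node at a time,
as do Griffiths and Harris \cite{gh} and He \cite{he-bin}, and its first step is
close to Lian's degeneration of torus orbits \cite{lian}. The use of a scaling
action to obtain transversality is in the spirit of Sottile \cite{so}. The
permutations attached to skew diagrams come from \cite{bjs}, and were used for
twice-marked curves in \cite{act}. The mixed volumes arise from a formula of
Klyachko \cite{kl}, as in Nadeau and Tewari \cite{nt}. Cohen-Macaulayness rests
on a theorem of Murray and Osserman \cite{mo}.

\subsection*{Conventions}
The field $k$ is algebraically closed. We use the definitions of
\cite[\S2]{os-dim}; numbered references to \cite{os-dim,os-lls,mo} are to the
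arXiv versions. Strictly increasing sequences $a=(a_0,\dots,a_r)$ are identified
with subsets and ordered termwise, and $|a|=\sum(a_\ell-\ell)$. For a vanishing
type, $|a|$ is the sum of these numbers over all $(e,v)$.

For a complete flag $\cF$, let $\fn(\cF)$ be the space of endomorphisms $A$ with
$A\cF_p\subseteq\cF_{p-1}$ for all $p$. The trace pairing identifies it with the
cotangent space of the flag variety at $\cF$. Likewise, a covector at a point $U$
of a Grassmannian is an endomorphism which kills $U$ and has image in $U$.

\section{Background on gluing conditions}\label{sec:background}

We first describe the gluing condition at one edge of $\bar\Gamma$ as a problem
in linear algebra, and then relate it to $G$.

\begin{sit}\label{sit:local}
Let $E$ be a set of $m$ elements and $F_0,\dots,F_b$ a sequence of subsets of
$E$, called \textbf{levels}. Set
$$\mu_{ij}=\#\{h<j:i\in F_h\},\quad \mu'_{ij}=\#\{h>j:i\in F_h\},\quad
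\delta_j=\sum_{h<j}\#F_h.$$
Write $\mu_i=\mu_{i,b+1}$, $c=\delta_{b+1}$ and $q=(r+1)(c-r-1)$, and assume
$c>r$. The $c$-dimensional spaces
$$J=\bigoplus_{i\in E}k[\xi_i]/(\xi_i^{\mu_i}),\qquad
J'=\bigoplus_{i\in E}k[\eta_i]/(\eta_i^{\mu_i})$$
have a decreasing filtration $J_j=\bigoplus_i(\xi_i^{\mu_{ij}})$ and an
increasing filtration $J'_j=\bigoplus_i(\eta_i^{\mu'_{ij}})$. The quotients
$\gr_jJ=J_j/J_{j+1}$ and $\gr_jJ'=J'_j/J'_{j-1}$ have monomial bases indexed by
$F_j$. A \textbf{gluing} is a collection $u=(u_{ij})_{i\in F_j}$ of nonzero
scalars. It defines isomorphisms $\vp_j=\diag(u_{ij}):\gr_jJ\to\gr_jJ'$ and
subspaces
$$M_j=\{(f,f')\in J_j\oplus J'_j:\ \vp_j(\bar f)=\bar f'\}.$$
Let $\cP=\Gr(r+1,J)\times\Gr(r+1,J')$, and let $\Delta(F,u)\subseteq\cP$ be the
intersection of the determinantal subschemes
$$\dim M_j\cap(U\oplus U')\ge r+1,\qquad j=0,\dots,b.$$
\end{sit}

Multiplying one $\vp_j$ by a scalar does not change $\Delta(F,u)$. If
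$r_j=\dim\gr_jU$ and $r'_j=\dim\gr_jU'$, then
\begin{equation}\label{eq:dimM}
\dim M_j\cap(U\oplus U')=\sum_{h>j}r_h+\sum_{h<j}r'_h
+\dim(\vp_j\gr_jU\cap\gr_jU').
\end{equation}
List each $j$ with multiplicity $r_j$ as $j_0\le\dots\le j_r$, and define
$j'_0\le\dots\le j'_r$ similarly. By \eqref{eq:dimM}, the pair $(U,U')$ lies in
$\Delta(F,u)$ if and only if
\begin{equation}\label{eq:conds}
j'_\ell\le j_\ell\ \text{ for all }\ell,\qquad
\dim(\vp_j\gr_jU\cap\gr_jU')\ge\#\{\ell:j_\ell=j'_\ell=j\}\ \text{ for all }j.
\end{equation}
We call such a pair \textbf{refined} if $j'_\ell=j_\ell$ for all $\ell$. Thus it
fails to be refined exactly when
\begin{equation}\label{eq:crude}
\dim(U\cap J_{j+1})+\dim(U'\cap J'_j)>r+1\quad\text{for some }j.
\end{equation}
Let $S$ be the group of pairs of filtered automorphisms of $J$ and $J'$ whose
graded maps correspond under the $\vp_j$. It acts on $\Delta(F,u)$.

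\begin{lem}\label{lem:delta}
There are finitely many $S$-orbits on $\Delta(F,u)$. The refined orbits are
smooth open subschemes of dimension $q$, and every other orbit lies in the
closures of two distinct refined orbits. The scheme $\Delta(F,u)$ is
Cohen-Macaulay.
\end{lem}

\begin{proof}
Given $(U,U')$, split the filtrations compatibly with $U$ and $U'$. We may then
write $J=J'=\bigoplus W_j$, with $\vp_j$ the identity and $U,U'$ graded. So the
orbit is determined by the dimensions appearing in \eqref{eq:dimM}.

Suppose the pair is refined. Then $U=U'$, and each intersection in
\eqref{eq:dimM} has dimension exactly $r+1$. A tangent vector
$(\alpha,\alpha')\in\Hom(U,J/U)^2$ to $\Delta(F,u)$ must therefore send $(f,f)$,
for $f\in U\cap W_j$, into the image of $M_j$. Hence $\alpha$ does not lower the
grading, $\alpha'$ does not raise it, and their parts of degree zero agree. These
pairs form a space of dimension $q$, which is the image of the Lie algebra of
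$S$. This proves the assertion on refined orbits.

In general, \eqref{eq:conds} gives bases $f_\ell\in W_{j_\ell}$ of $U$ and
$f'_\ell\in W_{j'_\ell}$ of $U'$ with $f_\ell=f'_\ell$ whenever $j_\ell=j'_\ell$.
For $t\ne0,-1$, the pairs $(\langle f_\ell+tf'_\ell\rangle_\ell,U')$ and
$(U,\langle f'_\ell+tf_\ell\rangle_\ell)$ are refined, with graded dimensions
$(r'_j)$ and $(r_j)$ respectively. These differ if $(U,U')$ is not refined. In
particular $\Delta(F,u)$ has pure codimension $q$ in $\cP$.

Finally, the maps $M_j\to M_{j+1}$, $(f,f')\mapsto(0,f')$ and $M_{j+1}\to M_j$,
$(f,f')\mapsto(f,0)$ form a $0$-linked chain in the sense of
\cite[Definition 1.1]{mo}, with $M_0\cong J$ and $M_b\cong J'$. Our scheme is the
linked determinantal locus where all the maps $M_j\to J/U\oplus J'/U'$ have rank
at most $c-r-1$, and its expected codimension is $q$. By \cite[Theorem 1.3]{mo},
such a locus in a Cohen-Macaulay scheme is Cohen-Macaulay when it has the
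expected codimension.
\end{proof}

\begin{notn}\label{not:C}
Let $T=\GG_m^E/\GG_m$. Given $\tau\in(k^*)^E$, put
$u(\lambda)_{ij}=\lambda_i\tau_i^{\mu_{ij}}$ and
$$\cC=\{(\lambda,U,U')\in T\times\cP:\ (U,U')\in\Delta(F,u(\lambda))\}.$$
Scaling the summands of $J$ gives an isomorphism
$\cC\cong T\times\Delta(F,u(1))$. The \textbf{strata} of $\cC$ are the products
of $T$ with the $S$-orbits.
\end{notn}

Suppose a covector $(B,B')$ on $\cP$ annihilates the tangent space of a stratum
at a point $(\lambda,U,U')$. Then it annihilates the Lie algebra of the group $S$
for $u=u(\lambda)$, as well as the scalings of the summands of $J$. Explicitly:
\begin{equation}\label{eq:star}
\begin{gathered}
B\text{ and }B'\text{ preserve the filtrations},\qquad
\gr_jB'=-\vp_j(\gr_jB)\vp_j^{-1},\\
\sum_{j:\,i\in F_j}(\gr_jB)_{ii}=0\quad\text{for all }i\in E.
\end{gathered}
\end{equation}

We will need to take limits of gluings. Let $u$ be a gluing over a field with a
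valuation $\nu$. Split each $F_j$ into the \textbf{blocks} on which $\nu(u_{ij})$
is constant, listed in order of increasing valuation. The blocks form a new
sequence of levels $\bar F$. Dividing the entries of $u$ on each block by one of
them and reducing, we obtain a gluing $\bar u$ for $\bar F$ over the residue
field.

\begin{lem}\label{lem:limit}
The reduction of a point of $\Delta(F,u)$ lies in $\Delta(\bar F,\bar u)$, and it
is not refined if the original point is not. If $(B,B')$ is integral and
satisfies \eqref{eq:star} for $(F,u)$, then its reduction satisfies
\eqref{eq:star} for $(\bar F,\bar u)$.
\end{lem}

\begin{proof}
Given a block of $F_j$, rescale $\vp_j$ so that its entries on that block reduce
to those of $\bar u$. The equations $u_{ij}f_i=f'_i$ of $M_j$ then reduce to
$f_i=0$ on earlier blocks, to $f'_i=0$ on later blocks, and to the equations of
$\bar u$ on the given block. So $M_j$ reduces to the corresponding subspace for
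$(\bar F,\bar u)$. The first assertions follow from semicontinuity and
\eqref{eq:crude}.

For the last, we have $(\gr_jB')_{ii'}=-(u_{ij}/u_{i'j})(\gr_jB)_{ii'}$. If $i$
is in an earlier block than $i'$, then $(\gr_jB)_{ii'}$ reduces to zero. If it is
in a later block, then $(\gr_jB')_{ii'}$ does. Thus the reductions preserve the
finer filtrations, and the other conditions are inherited.
\end{proof}

We return to the curve $X$, in the setting of \cite[Situation 2.10]{os-dim}. We
assume $d_v\ge r$ for all $v$, since otherwise there are no limit linear series
and our assertions are trivial. Order the ends $v,v'$ of each edge $e$ of
$\bar\Gamma$. The sets $F_j$ of Definition \ref{def:main} put us in Situation
\ref{sit:local}, and we add a subscript $e$ to the resulting objects. Let
$$Y=\prod_vG^r_{d_v}(Z_v),\qquad
\rho_Y=\sum_v\big((r+1)(d_v-r)-rg_v\big).$$
Concentration of the multidegrees gives $c_e>d_v,d_{v'}$. By
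\cite[(4.4)]{os-dim} we have $d=\sum d_v-\sum(c_e-m_e)$. Since
$g=\sum g_v+\sum(m_e-1)$, it follows that
\begin{equation}\label{eq:rho}
\rho=\rho_Y+\sum_e(m_e-1-q_e).
\end{equation}

Choose local parameters $\xi_i$ on $Z_v$ and $\eta_i$ on $Z_{v'}$ at each node
$P_i$ over $e$. Let $\cU\subseteq Y$ be an open set over which the universal line
bundles have been trivialized along the divisors $\sum_i(\mu_i+1)P_i$. Restriction
of sections to $\sum_i\mu_iP_i$ is injective, so it defines a morphism
$\cU\to\prod_e\cP_e$.

\begin{prop}\label{prop:describe}
An enriched structure determines scalars $\tau_i\in k^*$, one for each node, up
to a choice of smoothing; all values occur, and general values give general
enriched structures. Over $\cU$, the scheme $G$ is a closed subscheme of
$$G^+=\cU\times_{\prod_e\cP_e}\prod_e\cC_e$$
with the same points. Every component of $G^+$ has dimension at least $\rho$.
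\end{prop}

\begin{proof}
Let $\widetilde X$ be the curve obtained by inserting the chains prescribed by
$\bn$. By a theorem of Main\`o (\cite{ma}; see also \cite[\S6]{em}), the enriched
structures on $\widetilde X$ are exactly those induced by regular smoothings, and
the induced structure depends only on the leading coefficients of the smoothing
parameters at the nodes. After contracting the chains, such a smoothing has local
equations $\xi_i\eta_i=\tau_it^{\bn(i)}$, and the $\tau_i\in k^*$ are arbitrary.

Let $\sL_j$ be the $j$th twist of $\sL_{w_v}$ at $(e,v)$. It is obtained by adding
a vertical divisor with multiplicity $j$ on $Z_v$ and $0$ on $Z_{v'}$, and
multiplication by $t^j$ identifies $\sL_j|_{Z_v}$ with $\sL^v(-D_j)$. Let $j(i)$
be the least $j\ge0$ for which $\sL_j$ has degree zero on the $i$th chain, and
let $\sigma$ generate $\sL_{j(i)}$ near this chain. For $j=j(i)+\mu\bn(i)$, the
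bundle $\sL_j$ is generated there by $\eta_i^{-\mu}\sigma$, and
$t^{\mu\bn(i)}\eta_i^{-\mu}=\tau_i^{-\mu}\xi_i^\mu$. Hence, up to a scalar
depending only on $j$, the gluing maps of \cite[Proposition 2.14]{os-dim} are
$$\xi_i^{\mu_{ij}}\longmapsto\lambda_i\tau_i^{\mu_{ij}}\eta_i^{\mu'_{ij}}
\qquad(i\in F_j),$$
where $\lambda_i$ compares the restrictions of $\sigma$ to the two sides.
Changing the gluing of $\sL$ along the $i$th chain rescales $\lambda_i$. So
$\lambda$ trivializes, over $\cU$, the $\prod T_e$-torsor
$\Pic^{w_0}(\widetilde X)\to\prod\Pic^{d_v}(Z_v)$. Conditions (I) and (II) of
\cite[Definition 2.16]{os-dim} are now precisely \eqref{eq:conds}. Thus $G$ and
$G^+$ have the same points, and the two meanings of `refined' agree.

The scheme structure of $G$ \cite[\S3]{os-lls} imposes, for each twist $\sL_w$,
the determinantal condition that the sections of $\sL_w$ with image in $V^v$ for
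all $v$ form a space of dimension at least $r+1$. For $\sL_w=\sL_j$, this kernel
maps to $M_j\cap(V^v\oplus V^{v'})$, compatibly with base change. The map is
injective at every point. Indeed, a section vanishing on $Z_v$ and $Z_{v'}$
vanishes successively on the other components of $X$ by concentration, and then
on the chains, which have degree at most one. The coherent sheaves representing
the two kernel functors are therefore related by a surjection $\sQ^+\to\sQ$, and
the $r$th Fitting ideal of $\sQ^+$ is contained in that of $\sQ$. This gives
$G\subseteq G^+$.

The dimension bound follows from \eqref{eq:rho}, because $\cP_e$ is smooth of
dimension $2q_e$, $\cC_e$ has pure dimension $m_e-1+q_e$, and every component of
$Y$ has dimension at least $\rho_Y$.
\end{proof}

The conditions defining $G^+$ do not depend on the trivializations, so we also
write $G^+$ for the resulting scheme over all of $Y$. If it is reduced, then
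$G=G^+$.

\section{Transversality at a single edge}\label{sec:transverse}

In this section and the next we work in the following situation.

\begin{sit}\label{sit:generic}
In Situation \ref{sit:local}, let $x_i,y_i,\tau_i\in k$ ($i\in E$) be
algebraically independent over the prime field $k_0$. Put $\xi_i=\xi-x_i$ and
$\eta_i=\eta-y_i$. The Chinese remainder theorem identifies $J$ and $J'$ with the
spaces $k[\xi]_{<c}$ and $k[\eta]_{<c}$ of polynomials of degree less than $c$.
The \textbf{degree sequence} of a subspace is the set of degrees of its nonzero
elements. Subspaces with degree sequence $a$ form a Schubert cell of dimension
$|a|$.

Let $\cC_{a,a'}\subseteq\cC$ be the closed subscheme where $U,U'$ have degree
sequences at most $a,a'$. Let $\cC^\circ_{a,a'}$ be its open subscheme where the
sequences are exactly $a,a'$ and the pair is refined.
\end{sit}

Let $\Pi=\Pi(E)$ be the permutohedral toric variety of $T$. It is smooth and
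projective. Its orbits are the tori $\prod_h\GG_m^{E_h}/\GG_m$, indexed by
ordered partitions $E=\bigsqcup E_h$. A point $\lambda$ of $T$ over a valued
field reduces into the orbit given by sorting the $\nu(\lambda_i)$, by taking
ratios within each part. Write $\bar\cC$ for the closure of $\cC$ in
$\Pi\times\cP$.

\begin{prop}\label{prop:transverse}
In Situation \ref{sit:generic}:
\begin{itemize}
\item[(I)] if $(B,B')$ satisfies \eqref{eq:star} for some $u(\lambda)$, and $B$
and $B'$ strictly lower degrees, then $B=B'=0$;
\item[(II)] the scheme $\cC^\circ_{a,a'}$ is dense in $\cC_{a,a'}$, and if
nonempty it is smooth of pure dimension
$$m-1-q+|a|+|a'|=m-1+\sum_\ell(a_\ell+a'_{r-\ell}-c+1);$$
\item[(III)] the points of $\bar\cC\smallsetminus\cC^\circ_{a,a'}$ with degree
sequences $a,a'$ form a set of dimension less than $m-1-q+|a|+|a'|$.
\end{itemize}
\end{prop}

Here and below, a set of negative dimension is empty. We start with the case of
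one level. For $x\in k^m$ with distinct entries, let $\cV(x)$ be the Vandermonde
flag
$$\cV(x)_p=\{(f(x_1),\dots,f(x_m)):\deg f<p\},$$
and let $O(x)$ be the closure of its orbit under the diagonal torus.

\begin{lem}\label{lem:one}
Let $x_1,\dots,x_m,y_1,\dots,y_m$ be algebraically independent over $k_0$. If
$\cF\in O(x)$, and $A\in\fn(\cF)\cap\fn(\cV(y))$ has zero diagonal, then $A=0$.
\end{lem}

\begin{proof}
We use induction on $m$, the case $m=1$ being trivial. Suppose $A\ne0$. We may
take $A$ and $\cF$ to be defined over $\overline{k_0(x,y)}$. Let $x',y'$ be
obtained by omitting the last entries, regard $k^{m-1}$ as the span of the first
$m-1$ basis vectors, and let $e_m$ be the last one. There is $\cF'\in O(x')$ with
\begin{equation}\label{eq:sandwich}
\diag(1-x_i/x_m)_{i<m}\,\cF'_{p-1}\subseteq\cF_p\subseteq
\cF'_p+\langle e_m\rangle\qquad(1\le p\le m),
\end{equation}
where $\cF'_m=k^{m-1}$. Indeed, \eqref{eq:sandwich} holds for the pair
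$(\cV(x),\cV(x'))$, it is a closed and torus-invariant condition, and $O(x')$ is
complete.

First let $x_m$ tend to infinity. That is, choose a valuation trivial on
$\overline{k_0(x',y)}$ with $\nu(x_m)<0$, scale $A$ to be integral with nonzero
reduction, and replace $A,\cF,\cF'$ by their reductions. Then $A$ is still a
nonzero element of $\fn(\cF)\cap\fn(\cV(y))$ with zero diagonal, $\cF'$ still lies
in $O(x')$, and
$$\cF'_{p-1}\subseteq\cF_p\subseteq\cF'_p+\langle e_m\rangle.$$
Let $A'$ be the upper left $(m-1)\times(m-1)$ block of $A$. We claim that
$A'\in\fn(\cF')$. Since $A\cF'_p\subseteq A\cF_{p+1}\subseteq\cF_p$, the matrix
$A'$ preserves $\cF'$. Let $p_0$ be least with $\cF_{p_0}\not\subseteq k^{m-1}$.
For $p<p_0$ we have $\cF_p=\cF'_p$. For $p>p_0$, the space $\cF_p$ contains
$\cF'_{p_0}+\cF_{p_0}$, hence $e_m$, so $\cF_p=\cF'_{p-1}+\langle e_m\rangle$. In
both cases $A'\cF'_p\subseteq\cF'_{p-1}$. Thus $A'$ acts as zero on all the
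quotients $\cF'_p/\cF'_{p-1}$ but at most one. Its trace is zero, and the claim
follows.

Next, $A'\ne0$. Otherwise $A(k^{m-1})$ would lie in
$\langle e_m\rangle\cap\cV(y)_{m-1}$, which is zero because a nonzero polynomial
of degree less than $m-1$ cannot have $m-1$ roots. As $A$ also kills
$(1,\dots,1)\in\cV(y)_1$, we would have $A=0$.

Finally, \eqref{eq:sandwich} for $\cV(y)$ gives
$$A'\,\diag(1-y_i/y_m)_{i<m}\,\cV(y')_p\subseteq\cV(y')_p.$$
Now let $y_m$ tend to infinity, rescaling $A'$ and reducing $A'$ and $\cF'$. We
obtain a nonzero matrix with zero diagonal which lies in $\fn(\cF'')$ for some
$\cF''\in O(x')$, and which preserves $\cV(y')$. Being nilpotent, it lies in
$\fn(\cV(y'))$. This contradicts the inductive hypothesis.
\end{proof}

The generality of $\tau$ now allows us to separate the levels from one another.
Let $\kappa_{ij}\in k_0(x,y)^*$ be arbitrary, and define flags in $k^{F_j}$ by
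$$\cF^j(\lambda)=\diag(\lambda_i\tau_i^{\mu_{ij}}\kappa_{ij})_{i\in F_j}\,
\cV(x_{F_j}).$$

\begin{lem}\label{lem:many}
Let $(\cF^j)_j$ lie in the closure of $\{(\cF^j(\lambda))_j:\lambda\in T\}$.
Suppose that $A_j\in\fn(\cF^j)\cap\fn(\cV(y_{F_j}))$ for all $j$, and that
$\sum_{j:\,i\in F_j}(A_j)_{ii}=0$ for all $i$. Then every $A_j$ is zero.
\end{lem}

\begin{proof}
Suppose not. We may work over $\Omega=\overline{k_0(x,y,\tau)}$. The tuple
$(\cF^j)$ is the limit of $(\cF^j(\lambda))$ for some
$\lambda\in T(\Omega((t)))$. Choose a valuation on $\Omega$ which is trivial on
$\overline{k_0(x,y)}$ and gives the $\tau_i$ rationally independent values. Let
$\nu$ be its composite with the $t$-adic valuation. Scale the tuple $(A_j)$ to be
integral with nonzero reduction $(\bar A_j)$. The reduction $\bar\cF^j$ of
$\cF^j$ lies in $O(x_{F_j})$, and is also the reduction of $\cF^j(\lambda)$.

Split each $F_j$ into blocks according to the values
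$\nu(\lambda_i\tau_i^{\mu_{ij}})$. Every member of $\bar\cF^j$ is the direct sum
of its intersections with the coordinate subspaces of the blocks; to see this,
take a basis of $\cV(x_{F_j})_p$ in echelon form with respect to the blocks. So
the projection onto a block preserves $\bar\cF^j$, and its product with
$\bar A_j$ has trace zero. In other words, the diagonal entries of $\bar A_j$ sum
to zero on each block.

Consider the bipartite incidence graph whose vertices are the elements of $E$ and
the blocks of all the levels. We claim it is a forest. In a simple cycle, each
$i\in E$ which occurs lies in two consecutive blocks, which belong to distinct
levels $j^-(i)$ and $j^+(i)$. Adding the equalities of valuations around the
cycle cancels the $\nu(\lambda_i)$ and gives
\begin{equation}\label{eq:cycle}
\sum_i(\mu_{i,j^+(i)}-\mu_{i,j^-(i)})\,\nu(\tau_i)=0.
\end{equation}
All the coefficients are nonzero, which is a contradiction.

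The numbers $(\bar A_j)_{ii}$ label the edges of this forest and sum to zero at
each vertex. Removing leaves one at a time shows that they all vanish. Lemma
\ref{lem:one} then gives $\bar A_j=0$ for all $j$, contrary to our scaling.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:transverse}]
The space $J_j$ consists of the multiples of
$\psi_j=\prod_i(\xi-x_i)^{\mu_{ij}}$, a polynomial of degree $\delta_j$. Hence
$J$ is the direct sum of the spaces
$$W_j=J_j\cap k[\xi]_{<\delta_{j+1}}=\psi_j\,k[\xi]_{<\#F_j}\cong\gr_jJ.$$
The degree flag of $W_j$ corresponds to $\cV(x_{F_j})$, up to a diagonal matrix
with entries in $k_0(x)^*$. In the same way $J'$ is the direct sum of the spaces
$W'_j=J'_j\cap k[\eta]_{<c-\delta_j}$, whose nonzero elements have degrees from
$c-\delta_{j+1}$ to $c-1-\delta_j$. After rescaling the coordinates of $\gr_jJ'$,
its degree flag becomes $\cV(y_{F_j})$, and the image under $\vp_j$ of the degree
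flag of $\gr_jJ$ becomes $\cF^j(\lambda)$ for suitable $\kappa_{ij}$.

In (I), Lemma \ref{lem:many} applies to $A_j=\gr_jB'$. So $\gr_jB'$ and $\gr_jB$
vanish. But $B$ preserves each $W_j$ and $B'$ preserves each $W'_j$, whence
$B=B'=0$.

A covector conormal to a product of Schubert cells for the degree flags strictly
lowers degrees. So (I) says that each stratum of $\cC$ maps to $\cP$ transversely
to each such product. On the other hand, $\cC$ has pure dimension $m-1+q$ and
$\cP$ is smooth, so every component of $\cC_{a,a'}$ has dimension at least
$m-1-q+|a|+|a'|$. With Lemma \ref{lem:delta}, this proves (II), and also (III)
over $T$.

Consider the orbit of $\Pi$ for an ordered partition with $h>1$ parts, and let
$\bar F$ be obtained by intersecting the levels with the parts. This does not
change the exponents of the $\tau_i$. By Lemma \ref{lem:limit}, the part of
$\bar\cC$ over the orbit lies in the image of the scheme $\cC$ formed for
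$\bar F$. That scheme is invariant under the $(h-1)$-dimensional torus which is
the kernel of the map from $T$ to the orbit. Applying (II) to $\bar F$ completes
the proof of (III).
\end{proof}

\section{Existence and enumeration at a single edge}\label{sec:count}

We remain in Situation \ref{sit:generic}. Given $a,a'$, put
$\bar a_\ell=c-1-a'_{r-\ell}$ and $\hat a_\ell=\max(a_\ell,\bar a_\ell)$, and let
$\theta=\{(\ell,p):a_\ell<p\le\bar a_\ell\}$. We define $\sfH_p$ and independence
as in Definition \ref{def:main}, with $\delta_j$ in place of $\deg D_j$.

\begin{prop}\label{prop:count}
The scheme $\cC_{a,a'}$ is nonempty if and only if $\theta$ is independent. If
$a\le\bar a$ and $|\theta|=m-1$, it consists of
$$\frac{f^\theta}{(m-1)!}\,\MV\big(\sfH_p:(\ell,p)\in\theta\big)$$
reduced points.
\end{prop}

Let $s_p$ be the transposition of $p-1$ and $p$ in $\{0,\dots,c-1\}$. A standard
tableau of shape $\theta$ is a way of passing from $a$ to $\hat a$ by moves, each
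of which replaces an element $p-1$ of the set by a number $p$ not in the set. The
product of the corresponding $s_p$ is always the same permutation $\pi_\theta$,
namely the one which carries $a$ to $\hat a$ and is increasing on $a$ and on its
complement. Each $s_p$ raises the sum of a set by at most one. So $\pi_\theta$
has length $|\theta|$, and its reduced words are exactly those given by the
$f^\theta$ tableaux. Each of them has one letter $s_p$ for each box $(\ell,p)$.

For $\lambda\in T$, the Bruhat decomposition gives a unique permutation
$\pi=\pi(\lambda)$, preserving each interval $[\delta_j,\delta_{j+1})$, with the
following property. For $p$ in this interval there are $\epsilon_p\in W_j$ of
degree $p$ and $\epsilon'_p\in W'_j$ of degree $c-1-\pi(p)$ which correspond under
$\vp_j$. Prescribing $\pi(\lambda)$ amounts to placing $(\cF^j(\lambda))_j$ in a
product of Schubert cells for the flags $\cV(y_{F_j})$, of codimension the length
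of $\pi$.

\begin{lem}\label{lem:fiber}
If the fiber of $\cC_{a,a'}$ over $\lambda$ is nonempty, then
$\pi(\lambda)\ge\pi_\theta$ in the Bruhat order. If $\pi(\lambda)=\pi_\theta$,
the fiber is nonempty; if moreover it is finite and $a\le\bar a$, then it is a
single point.
\end{lem}

\begin{proof}
The torus which scales $\epsilon_p$ and $\epsilon'_p$ by the same factor, for
each $p$, acts on the fiber. The fiber is projective, so it is nonempty if and
only if it has a fixed point. The fixed points in $\cP$ are the pairs of
coordinate subspaces, indexed by $(r+1)$-element sets $I,I'$. Write $I_j$,
$I_{<j}$, $I_{>j}$ for the parts of $I$ in, before and after
$[\delta_j,\delta_{j+1})$. By \eqref{eq:dimM}, the conditions for lying in the
fiber are
$$I\le a,\qquad\pi(I')\ge\bar a,\qquad
\#I_{>j}+\#I'_{<j}+\#(I_j\cap I'_j)\ge r+1\quad\text{for all }j.$$
The last condition implies $I'\le I$. Indeed, for $\delta_j\le p<\delta_{j+1}$,
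\begin{align*}
\#(I'\cap[p,c))&\le r+1-\#I'_{<j}-\#(I_j\cap I'_j\cap[0,p))\\
&\le\#I_{>j}+\#(I_j\cap I'_j\cap[p,c))\le\#(I\cap[p,c)).
\end{align*}

Let $\beta_p$ be the operation on sets which replaces $p-1$ by $p$ when this is a
move, and otherwise does nothing. It is order preserving, and $\beta_p(I)$ is at
least $I$ and at least $s_p(I)$. If $s_{p_h}\cdots s_{p_1}$ is a reduced word for
$\pi$, it follows that $\beta_{p_h}\cdots\beta_{p_1}(a)$ is at least $a$ and at
least $\pi(I')$, hence at least $\hat a$. Among the boxes added by these
operations, those in $\theta$ therefore form a standard tableau of shape
$\theta$. So our word has a subword which is a reduced word for $\pi_\theta$, and
$\pi\ge\pi_\theta$.

If $\pi=\pi_\theta$, then $I=I'=a$ is a fixed point in the fiber. If also
$a\le\bar a$, any fixed point in the fiber satisfies
$|I'|\ge|\pi(I')|-|\theta|\ge|a|$, so $I'=I=a$. A finite fiber consists of fixed
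points.
\end{proof}

We use the following formula of Klyachko (\cite{kl}; a proof is given in
\cite[\S8]{nt}). On the closure of the torus orbit of a complete flag with all
Pl\"ucker coordinates nonzero, the Schubert class of a permutation $\pi$ of
length $h$ restricts to
\begin{equation}\label{eq:klyachko}
\frac1{h!}\sum\sigma_{s_{p_1}}\cdots\sigma_{s_{p_h}},
\end{equation}
summed over the reduced words of $\pi$. The orbit closure is a permutohedral
variety, and $\sigma_{s_p}$ restricts to the nef class of the $p$th hypersimplex.
The two rational Chow rings and the restriction map do not depend on the base
field, so neither does the formula.

\begin{proof}[Proof of Proposition \ref{prop:count}]
If a box of $\theta$ has $p=\delta_j$, then $\sfH_p$ is a point, and no
$\pi(\lambda)$ dominates $\pi_\theta$. Both assertions then follow from Lemma
\ref{lem:fiber}. Otherwise $\pi_\theta$ preserves the intervals
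$[\delta_j,\delta_{j+1})$, and defines a product of Schubert varieties in
$\prod_j\Fl(k^{F_j})$, of codimension $|\theta|$.

The map $\lambda\mapsto(\cF^j(\lambda))_j$ extends to $\Pi$, through the
projections $\Pi(E)\to\Pi(F_j)$. Let $\Pi_\theta\subseteq\Pi$ be the preimage of
our product of Schubert varieties. Its components have codimension at most
$|\theta|$. By Lemma \ref{lem:many}, every torus orbit of $\Pi$ maps transversely
to every product of Schubert cells. So $\Pi_\theta$ has pure codimension
$|\theta|$, and $\{\lambda\in T:\pi(\lambda)=\pi_\theta\}$ is a smooth dense open
subscheme of it. By Lemma \ref{lem:fiber}, $\cC_{a,a'}$ is nonempty if and only
if $\Pi_\theta$ is.

The class of $\Pi_\theta$ is the pullback of the product of the Schubert classes.
Vandermonde flags have nonzero Pl\"ucker coordinates, so we may apply
\eqref{eq:klyachko} to each factor. The reduced words of $\pi_\theta$ are the
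shuffles of reduced words of its factors, and we obtain
$$[\Pi_\theta]=\frac{f^\theta}{|\theta|!}\prod_{(\ell,p)\in\theta}[\sfH_p].$$
If $|\theta|>m-1$, then $\Pi_\theta$ is empty and $\theta$ is not independent.
Otherwise $\Pi_\theta$ is nonempty if and only if it has positive degree with
respect to an ample class. Up to a positive factor, this degree is the mixed
volume of the $\sfH_p$ and $m-1-|\theta|$ copies of a polytope of dimension
$m-1$. A mixed volume is positive exactly when the polytopes contain segments
with linearly independent directions \cite[\S5.1]{sch}. The direction of a
segment in a polytope is a linear combination of edge directions, so this happens
exactly when $\theta$ is independent.

If $a\le\bar a$ and $|\theta|=m-1$, then $\cC_{a,a'}$ is finite and reduced by
Proposition \ref{prop:transverse}. By Lemma \ref{lem:fiber} it maps bijectively
to the finite reduced scheme $\Pi_\theta$, whose degree we have just computed.
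\end{proof}

\section{Limit linear series for general nodes}\label{sec:main}

We now fix the smooth curves $Z_v$, over a field of any characteristic, together
with $\Gamma$, $\bn$, the multidegrees and $r$. Choose distinct points
$Q_{e,v}\in Z_v$, one for each edge $e$ of $\bar\Gamma$ at $v$. For a vanishing
type $a$, let $Y_a\subseteq Y$ be the closed subscheme where the vanishing
sequence at each $Q_{e,v}$ is at least $a^{(e,v)}$, and let $Y_a^\circ$ be the
open subscheme where equality holds.

\begin{thm}\label{thm:fixed}
Suppose that every nonempty $Y_a$ has dimension $\rho_Y-|a|$. Let $X$ be obtained
by gluing the $Z_v$ at general points according to $\Gamma$, and take a general
enriched structure.
\begin{itemize}
\item[(I)] The scheme $G$ is nonempty if and only if there is an $a$ with
$Y_a\ne\emptyset$ and every $\theta_e(a)$ independent. In this case it has pure
dimension $\rho$, and the refined series are dense.
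\item[(II)] If every $Y_a$ is generically reduced, then $G$ is reduced and
Cohen-Macaulay. If also $\rho=0$, then $\#G=\sum_a\#Y_a\prod_eN_e(a)$, summed
over the $a$ with $|a|=\rho_Y$ and $|\theta_e(a)|=m_e-1$ for all $e$.
\item[(III)] If every $Y_a^\circ$ is smooth, then the smooth points of $G$ are
exactly the refined series.
\end{itemize}
\end{thm}

The standing hypothesis involves only ordinary ramification, and so it is implied
by strong Brill-Noether generality of the components. Every component of $Y_a$
always has dimension at least $\rho_Y-|a|$, so the hypothesis makes $Y_a^\circ$
dense in $Y_a$.

We need one elementary fact. Let $R=k[[s]]$ and $z=s\xi$. The Grassmannians of
the lattices $R[z]_{<c}$ and $R[\xi]_{<c}$ have the same generic fiber. Let $\cB$
be the closure of the diagonal in their product over $R$.

\begin{lem}\label{lem:B}
Let $(V,U)$ be a point of the special fiber of $\cB$. Let $\tilde a$ be the
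vanishing sequence of $V$ at $z=0$, and $a$ the degree sequence of $U$. Then
$|a|\le|\tilde a|$, with equality only if $a=\tilde a$. Near a point with
$a=\tilde a$, the scheme $\cB$ is smooth over $R$, and its special fiber is the
product of the two corresponding Schubert cells.
\end{lem}

\begin{proof}
Lift the point to a subspace over a discretely valued extension of $k((s))$. Let
$\omega_I$ be its Pl\"ucker coordinates in the basis $z^p$, scaled to have minimum
valuation zero. In the basis $\xi^p$ they are proportional to $s^{|I|}\omega_I$.
Since $\nu(\omega_{\tilde a})=0$, we get
$\nu(\omega_a)+|a|\nu(s)\le|\tilde a|\nu(s)$. So $|a|\le|\tilde a|$. Equality
forces $\nu(\omega_a)=0$, hence $a\ge\tilde a$, and then $a=\tilde a$.

On the chart where both Pl\"ucker coordinates of index $a$ are invertible, use
bases $z^{a_\ell}+\sum_{p\notin a}\alpha_{\ell p}z^p$ and
$\xi^{a_\ell}+\sum_{p\notin a}\gamma_{\ell p}\xi^p$. The diagonal is given by
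$\gamma_{\ell p}=s^{p-a_\ell}\alpha_{\ell p}$. Its closure is the affine space
over $R$ with coordinates $\alpha_{\ell p}$ for $p>a_\ell$ and $\gamma_{\ell p}$
for $p<a_\ell$, and the other coordinates vanish at $s=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
Adjoin independent variables $x_i,y_i,\tau_i$ to $k$, three for each node, and
pass to the algebraic closure $k'$. Put $R=k'[[s]]$ and $K=k'((s))$. For each
edge $e$, choose local parameters $z$ at $Q_{e,v}$ and $z'$ at $Q_{e,v'}$. Form a
curve over $K$ by gluing the point $z=sx_i$ to the point $z'=sy_i$, for each
$i\in E_e$. Put $\xi=z/s$ and $\eta=z'/s$, and take the enriched structure with
parameters $\tau_i$ with respect to $\xi_i=\xi-x_i$ and $\eta_i=\eta-y_i$. The
elements $sx_i,sy_i,s^2\tau_i$ are algebraically independent over $k$. So we have
constructed the generic choice of nodes and enriched structure. All the
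conclusions are constructible, and it suffices to prove them for this curve.

\emph{The degeneration.} The divisor $\sum\mu_iP_i$ on $Z_v$ extends to a finite
flat $R$-scheme, whose ring has basis $1,z,\dots,z^{c_e-1}$, and similarly on
$Z_{v'}$. Any finite set of points of the special fiber of $Y_R$ has an open
neighborhood $\cU\subseteq Y_R$ over which the universal bundles can be
trivialized along the divisors $\sum(\mu_i+1)P_i$, because line bundles on
semilocal schemes are trivial. This gives a morphism from $\cU$ to the product of
the Grassmannians of the lattices $R[z]_{<c_e}$ and $R[z']_{<c_e}$.

Write $\cP$, $\cC$, $\bar\cC$ and $\cC_a^\circ$ for the products over all $e$ of
the corresponding schemes, and $\cB$ for the product over all $(e,v)$. Let
$$\cZ\subseteq\cU\times_R\bar\cC_R$$
be the preimage of $\cB$. It is proper over $\cU$. By Proposition
\ref{prop:describe}, the part of its generic fiber lying over $\cC$ is the part
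of $G^+$ lying over $\cU_K$.

Stratify the special fiber $\cZ_0$ by the vanishing type $\tilde a$ on $Y$ and
the degree sequences $a$ on $\bar\cC$. By Proposition \ref{prop:transverse} and
\eqref{eq:rho}, each piece has dimension at most
$$\rho_Y-|\tilde a|+\sum_e(m_e-1-q_e)+|a|=\rho-|\tilde a|+|a|.$$
Call a point \textbf{good} if it lies in $Y_a^\circ\times\cC_a^\circ$ for some
$a$. Lemma \ref{lem:B} and Proposition \ref{prop:transverse} (III) show that
$\dim\cZ_0\le\rho$, and that the points which are not good form a set of
dimension less than $\rho$. Lemma \ref{lem:B} also shows that
$(Y_a^\circ\cap\cU)\times\cC_a^\circ$ is an open subscheme of $\cZ_0$, along
which $\cZ$ is cut out of $\cU\times_R\cC_R$ by $\dim\cP$ equations. Therefore
\begin{equation}\label{eq:lower}
\dim\sO_{\cZ,\zeta}\ge\rho+1\quad\text{at every good closed point }\zeta.
\end{equation}
In particular, $\cZ$ is smooth over $R$ at every good point whose image in
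$Y_a^\circ$ is a smooth point, since there $\cZ_0$ is smooth of dimension $\rho$.

\emph{Proof of} (I). Let $\cW$ be an irreducible component of $G^+$. As $Y$ is
proper, we can choose $\cU$ so that the closure in $\cZ$ of the part of $\cW$
over $\cU$ meets $\cZ_0$. The intersection has pure dimension $\dim\cW\ge\rho$.
Hence $\dim\cW=\rho$, and the generic points of the intersection are good. The
refined locus is open in $\bar\cC$, so the generic point of $\cW$ is refined. We
have also found an $a$ with $Y_a$ and $\cC_a^\circ$ nonempty, and its diagrams
are independent by Proposition \ref{prop:count}.

Conversely, given such an $a$, Propositions \ref{prop:count} and
\ref{prop:transverse} provide a good point for suitable $\cU$. By
\eqref{eq:lower}, no neighborhood of it lies in $\cZ_0$. So $G$ is nonempty.

\emph{Proof of} (II). The good points just found in the closure of $\cW$ are
generic points of the schemes $Y_a^\circ\times\cC_a^\circ$. So $\cZ$ is smooth
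over $R$ there, and $G^+$ is generically smooth. The scheme $Y$ has its expected
dimension, so it is a local complete intersection. The scheme $\cC$ is
Cohen-Macaulay by Lemma \ref{lem:delta}. Locally $G^+$ is cut out of their
product by $\dim\cP$ equations, and it has that codimension. Thus $G^+$ is
Cohen-Macaulay, hence geometrically reduced, and $G=G^+$.

Suppose $\rho=0$. If $Y_a$ and $\cC_a^\circ$ are nonempty, both are finite. The
dimension of the factor of $\cC_a^\circ$ at $e$ is
\begin{equation}\label{eq:surplus}
m_e-1-|\theta_e(a)|
+\sum_\ell\max\big(0,\,a^{(e,v)}_\ell+a^{(e,v')}_{r-\ell}-c_e+1\big),
\end{equation}
and independence gives $|\theta_e(a)|\le m_e-1$. So $a$ is one of the types in
the stated sum. Conversely, for such a type the numbers \eqref{eq:surplus} are
nonnegative and add up to zero by \eqref{eq:rho}. Proposition \ref{prop:count}
then applies, and gives $\#\cC_a^\circ=\prod N_e(a)$. Choose $\cU$ to contain all
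these finite sets $Y_a$. Every geometric point of $G$ specializes to a good
point, so it lies over this $\cU$. Since $\cZ$ is \'etale over $R$ along $\cZ_0$,
Hensel's lemma makes specialization a bijection.

\emph{Proof of} (III). By (II) we have $G=G^+$. The hypothesis says that each
$Y_a^\circ$ is smooth of dimension $\rho_Y-|a|$. Comparing tangent spaces, we see
that $Y$ is smooth, and that the special fiber of $\cU$ maps transversely to
every product of Schubert cells for the vanishing flags.

Suppose $G$ is singular at a refined point, defined over a finite extension $K'$
of $K$ with valuation ring $R'$. Choose $\cU$ so that the image of the point in
$Y$ extends to an $R'$-point of $\cU$. There is a nonzero covector on $\cP_{K'}$
annihilating the tangent spaces of both $\cU_{K'}$ and $\cC_{K'}$. Write it as a
tuple of matrices $(A_e,A'_e)_e$ in the bases $z^p$ and $z'^p$, and scale the
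tuple to be integral with nonzero reduction. In the bases $\xi^p$ and $\eta^p$,
its matrices $(B_e,B'_e)$ satisfy \eqref{eq:star}, and
$$(B_e)_{pp'}=s^{p-p'}(A_e)_{pp'},\qquad(B'_e)_{pp'}=s^{p-p'}(A'_e)_{pp'}.$$

We claim that each pair $(B_e,B'_e)$ is integral. If not, multiply it by an
element of the maximal ideal so that it becomes integral with nonzero reduction.
The entries with $p\ge p'$ were already integral, so the reduction strictly
lowers degrees. By Lemma \ref{lem:limit}, it satisfies \eqref{eq:star} for a
finer sequence of levels. As the $\tau_i$ are units, the limit gluing is again of
the form $u(\lambda)$, up to a scalar on each level. This contradicts Proposition
\ref{prop:transverse} (I).

It follows that the entries of $A_e$ and $A'_e$ with $p<p'$ reduce to zero. So
the reductions preserve the vanishing flags. They have square zero, and are
therefore conormal to the Schubert cells for these flags. They also annihilate
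the tangent space of $Y$, contradicting transversality. Hence $G$ is smooth at
refined points.

Finally, a point which is not refined lies over the closures of two distinct
refined strata of $\cC$, by Lemma \ref{lem:delta}. The preimage in $G$ of each
closure has dimension at least $\rho$ at the point, so it contains a component of
$G$ through the point. The generic point of that component is refined, so it lies
over the stratum in question. Thus the two components are distinct, and the point
is singular.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take the pointed curves $(Z_v,(Q_{e,v})_e)$ to be general. We use the following
facts about a general pointed curve in characteristic $0$.

The scheme of $\fg^r_{d_v}$s with vanishing at least $a^{(e,v)}$ at the $Q_{e,v}$
has the expected dimension, and it is nonempty if and only if $\sigma_v(a)\ne0$
(\cite[Theorem 4.5]{eh}, \cite[Theorem 5.42]{hm}). When its expected dimension is
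zero, it consists of $\int\sigma_v(a)$ reduced points: this statement is reduced
to genus $0$ by limit linear series in \cite{os-num}, and the genus $0$ case is
the transversality theorem of Mukhin, Tarasov and Varchenko \cite{mtv}. With at
most two marked points, the locus of exact vanishing is smooth, by Chan, Osserman
and Pflueger \cite{cop}.

These schemes are generically reduced in every dimension, by induction on the
dimension, allowing any number of marked points. Indeed, only finitely many
linear series have a given ramification divisor. The divisor determines the
$(r+1)$st power of the line bundle, and for a fixed line bundle the Wronskian is
a linear projection of a Grassmannian without base points. So a component of
positive dimension contains series ramified at a further general point. This
ramification is locally one equation, and by induction it cuts out a generically
smooth scheme of dimension one less. Hence the component contains smooth points
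of the original scheme.

All four assertions now follow from Theorem \ref{thm:fixed}.
\end{proof}

\begin{ex}
For the trivial chain structure every $F_j$ is $E$. So $\theta_e(a)$ is
independent exactly when it has fewer than $m_e$ boxes and no box $(\ell,p)$ has
$p$ divisible by $m_e$. Let $X$ consist of two elliptic curves meeting at $m$
general points, and let $r=1$.

For $m=3$ and $d=3$ we have $g=4$ and $\rho=0$. There are no limit linear series
of multidegree $(2,1)$ or $(1,2)$. For multidegree $(3,0)$ we have
$d_v=d_{v'}=3$ and $c=6$, and the only contribution comes from the sequence
$(1,3)$ on both sides. Then $\theta=\{(0,2),(1,4)\}$ and $f^\theta=2$. The
polytopes $\sfH_2,\sfH_4$ are opposite triangles, of mixed volume $2$. So $G$ has
two points.

For $m=5$ and $d=4$ we have $g=6$ and $\rho=0$. In multidegree $(2,2)$ we have
$c=5$, the sequence is $(0,2)$ on both sides, and
$\theta=\{(0,1),(0,2),(1,3),(1,4)\}$. Here $f^\theta=5$, and
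$\MV(\sfH_1,\dots,\sfH_4)=4!$ by \cite[\S16]{po}. So $G$ has five points. In both
cases a single multidegree accounts for the whole Castelnuovo number.
\end{ex}

\section{Curves with few nodes}\label{sec:few}

We conclude by returning to the hypothesis on the components made in
\cite[Theorem 4.1]{os-dim}. Strong Brill-Noether generality
\cite[Definition 3.2]{os-dim} means that multivanishing conditions along
arbitrary sequences of divisors, one supported on the nodes over each edge of
$\bar\Gamma$, always have the expected codimension.

\begin{thm}\label{thm:three}
Let $X$ be a curve of pseudocompact type, in any characteristic, with $m_e\le3$
for all $e$. Suppose that each $Z_v$, marked by its nodes, is strongly
Brill-Noether general for $r$ and $d_v$. Then for any chain structure and a
general enriched structure, $G$ is empty or of pure dimension $\rho$, and the
refined series are dense.
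\end{thm}

\begin{proof}
Take $\cU\subseteq Y$ as in \S\ref{sec:background}, and write $\cP=\prod\cP_e$
and $q=\sum q_e$. Let $\bar F$ be any system of levels obtained by splitting
those of $F$, at all edges. Let $\TT(\bar F)$ be the torus of all gluings for
$\bar F$, modulo a scalar on each level. Let
$G(\bar F)\subseteq\cU\times\TT(\bar F)$ be the set of pairs whose linear series
lie in $\Delta(\bar F,u)$ at every edge. We claim that
\begin{equation}\label{eq:big}
\dim G(\bar F)\le\rho_Y+\dim\TT(\bar F)-q,
\end{equation}
with strict inequality for the part which is not refined.

Let $H$ be the group of filtered automorphisms of all the $J_e$ and $J'_e$ which
are diagonal on the graded pieces. An $H$-orbit $O$ in $\cP$ is determined by the
torus orbits of the spaces $\gr_jU$ and $\gr_jU'$. The graded pieces have
dimension at most three, so each of these spaces is zero, everything, a line or a
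hyperplane. Its torus orbit is thus dense in a Schubert variety for some
coordinate flag. Hence there are finitely many orbits $O$, and each is dense in a
product of Schubert varieties for complete flags defined by sequences of divisors
supported on the nodes. By hypothesis, the preimage of $O$ in $\cU$ has dimension
at most $\rho_Y-2q+\dim O$. On the other hand, the total space of the
$\prod_e\Delta(\bar F,u)$ in $\TT(\bar F)\times\cP$ is $H$-invariant, of
dimension $\dim\TT(\bar F)+q$. Its fibers over $O$ have dimension at most
$\dim\TT(\bar F)+q-\dim O$, strictly so for the part which is not refined. Adding
the two bounds proves the claim.

Now take $\tau_i=t_is^{n_i}$, where the $t_i$ are independent variables adjoined
to $k$, and the integers $n_i$ satisfy no nontrivial linear relation with integer
coefficients of absolute value at most $\max c_e$. This is a generic enriched
structure. Let $\cW$ be a component of the resulting $G$. Let $h_e$ be the number
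of connected components of the incidence graph between $E_e$ and its nonempty
levels. The map $\prod T_e\to\TT(F)$, $\lambda\mapsto u(\lambda)$, has fibers of
dimension $\sum(h_e-1)$.

Compactify $\TT(F)$ by the product of the $\Pi(F_j)$, whose orbits are the tori
$\TT(\bar F)$. Take the closure of the image of $\cW$ in the product of $\cU$
with this compactification, and set $s=0$. For suitable $\cU$ we get a nonempty
set of dimension at least $\dim\cW-\sum(h_e-1)$. By Lemma \ref{lem:limit}, it is
covered by sets $G(\bar F)$. The incidence graph of each $\bar F$ which occurs is
a forest at every edge, since a cycle would give the relation \eqref{eq:cycle}
among the $n_i$. This forest has at least $h_e$ components, so
$\dim\TT(\bar F)\le\sum(m_e-h_e)$. From \eqref{eq:big} and \eqref{eq:rho} we
conclude that
$$\dim\cW\le\rho_Y-q+\sum_e(m_e-1)=\rho.$$
If $\cW$ had no refined points, the inequality would be strict. Since
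$\dim\cW\ge\rho$ by Proposition \ref{prop:describe}, the theorem follows.
\end{proof}

\begin{rem}
Theorem \ref{thm:three} extends \cite[Corollary 6.2]{os-dim}, where $m_e\le2$ and
components meeting twice are rational with at most three nodes. Neither of its
restrictions can be removed. The enriched structure must be general, by
\cite[Example 6.4]{os-dim}. Moreover, two copies of a four-pointed rational
curve, glued at corresponding points, form a curve of genus $3$ with strongly
Brill-Noether general components. This curve has a limit $\fg^1_2$ for every
chain structure and enriched structure \cite[Example 7.6]{os-dim}, although
$\rho=-1$. So the generality of the nodes in Theorem \ref{thm:fixed} cannot be
dropped once four nodes are allowed.
\end{rem}

\end{document}
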